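\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The critical decay on the cubic lattice]{Counting eigenvalues on the cubic lattice: the critical decay of a complex potential is $e^{-|x|^{2/3}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov's condition $V=O(e^{-c|x|^{1/2}})$ on a complex potential guarantees finitely many eigenvalues on the half-line, in $\bR^3$, and for Jacobi matrices. We show that it does not on the cubic lattice. For odd $d\ge3$, all potentials $O(e^{-p(|x|)})$ on $\bZ^d$ have finite discrete spectrum if and only if $\int^\infty p(r)r^{-5/3}\,dr=\infty$. Under this condition we bound the number of eigenvalues explicitly. The condition is sufficient for finiteness in every dimension $d\ge2$.
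\end{abstract}

\maketitle

\section{Introduction and main results}

A Schr\"odinger operator with a complex potential can have infinitely many eigenvalues even if the potential decays faster than every power. Pavlov \cite{Pa1,Pa2} found the borderline on the half-line: the number of eigenvalues is finite if $V=O(e^{-c|x|^{1/2}})$, and no smaller exponent will do. He proved a similar finiteness theorem in $\bR^3$. For Jacobi matrices the critical exponent is again $1/2$, see \cite{BCK,GE}.

These results do not say how many eigenvalues there are. Frank, Laptev and Safronov \cite{FLS} gave a bound for exponentially decaying potentials in odd dimensions and asked for a quantitative form of Pavlov's theorem. Borichev, Frank and Volberg \cite{BFV} obtained one for Jacobi matrices, by counting zeros in quasianalytic Gevrey classes in the disc. They suggested that the method should extend to higher dimensions and to other operators. Sodin \cite{So} treated general quasianalytic classes in the disc, which correspond to decay rates $e^{-p(|x|)}$ with $\int^\infty p(r)r^{-3/2}\,dr=\infty$.

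We study the multidimensional counterpart of Jacobi matrices, the Schr\"odinger operator on $\bZ^d$. Korotyaev and Laptev \cite{KL} proved trace formulas and a Blaschke condition for its eigenvalues, and resolvent expansions at the thresholds are given in \cite{IJ,CHY}. We are not aware of an analogue of Pavlov's theorems in this setting.

It turns out that the critical exponent changes from $1/2$ to $2/3$. The reason is that the symbol $\sum\cos\xi_j$ has saddle points when $d\ge2$. Near a saddle value $E_0$ the natural variable is $k=\sqrt{E-E_0}$, and the upper half-plane becomes a quadrant. The Green function contains waves of both types $e^{ikn}$ and $e^{-kn}$, so it stays bounded in no larger sector. A function can be much flatter at the vertex of a quadrant than at a smooth boundary point. The main difficulty is to show that a multiplication operator can make use of this freedom.

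\subsection{Smooth functions analytic in a corner}

Let $\bD(z,r)$ be the open disc with centre $z$ and radius $r$. Put $\jb x=1+|x|$ and
$$
Q=\{k:\Re k\ge0,\ \Im k\ge0\},\qquad Q_r=\{k\in Q:|k|\le r\}.
$$
A \emph{weight} is a positive function $p$ on $(0,\infty)$ such that $p(r)/\sqrt r$ is nondecreasing and
$$
\eps(r):=p(r)/r
$$
is nonincreasing. We set $p(0)=0$. The basic examples are $Br^\gamma$, $1/2\le\gamma\le1$.

We measure smoothness by the speed of analytic approximation. Let $U_R=\{k:\dist(k,Q_1)<\eps(R)\}$. The class $\mathfrak Q_p$ consists of the limits on $Q_1$, as $R\to\infty$, of functions $f_R$ analytic in $U_R$ such that
$$
|f_R|\le1,\quad |f_R-f_r|\le e^{-p(r)}\quad\text{in }U_R,\qquad 1\le r\le R.
$$

\begin{theorem}\label{zeros}
For every weight $p$ there is a constant $C$ with the following property. Let $f\in\mathfrak Q_p$, $A\ge1$, and let $|f|\ge e^{-A}$ at some point of $\bD(\frac{1+i}6,\frac1{30})$. If
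\begin{equation}\label{R}
\int_1^R\frac{p(r)}{r^{5/3}}\,dr\ge CA^{1/3},
\end{equation}
then $f$ has at most $CR^2/p(R)$ zeros in $Q_{1/30}$, counted with multiplicity.
\end{theorem}

Qualitative uniqueness theorems in sectors are classical, see \cite{RS}. The proof of Theorem~\ref{zeros} adapts to a corner the propagation of smallness argument of \cite{Bo,BFV}.

\subsection{Non-selfadjoint Schr\"odinger operators on the lattice}

On $\ell^2(\bZ^d)$ let
$$
(H_0u)(x)=\frac12\sum_{|y-x|=1}u(y).
$$
Its spectrum is $[-d,d]$. For $V:\bZ^d\to\bC$ tending to zero, let $N(V)$ be the number of eigenvalues of $H_0+V$ in $\bC\setminus[-d,d]$, counted with algebraic multiplicity. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge2$ and let $p$ be a weight.
\begin{enumerate}
\item[(a)] If
\begin{equation}\label{div}
\int_1^\infty\frac{p(r)}{r^{5/3}}\,dr=\infty,
\end{equation}
then $N(V)<\infty$ for every potential $V(x)=O(e^{-p(|x|)})$.
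\item[(b)] If the integral converges and $d$ is odd, then there is a potential $V(x)=O(e^{-p(|x|)})$ such that $H_0+V$ has infinitely many eigenvalues $d-2+it_j$, with $t_j>0$, $t_j\to0$.
\end{enumerate}
\end{theorem}

In odd dimensions part (a) has a quantitative form.

\begin{theorem}\label{count}
Let $d\ge3$ be odd, let $p$ be a weight, and let $|V(x)|\le De^{-p(|x|)}$. Put
\begin{equation}\label{A}
A=1+\sum_{x\in\bZ^d}\log\bigl(1+De^{-p(|x|)/10}\bigr).
\end{equation}
There is $C=C(d,p)$ such that $N(V)\le CR^2/p(R)$ for every $R$ satisfying \eqref{R}.
\end{theorem}

For $p(r)=Br^\gamma$ and $D\ge2$ we have $A\le C(\log D)^{1+d/\gamma}$. This gives the following counterpart of \cite[Corollary 1.5]{BFV}.

\begin{corollary}
Let $d\ge3$ be odd, $B>0$, $D\ge2$, and $|V(x)|\le De^{-B|x|^\gamma}$.
\begin{enumerate}
\item[(a)] If $\gamma=2/3$, then $N(V)\le\exp\bigl(C(\log D)^{(3d+2)/6}\bigr)$.
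\item[(b)] If $2/3<\gamma\le1$, then $N(V)\le C(\log D)^{(1+d/\gamma)(2-\gamma)/(3\gamma-2)}$.
\item[(c)] If $0<\gamma<2/3$ and $D$ is large, then $N(V)$ can be infinite.
\end{enumerate}
Here $C$ depends only on $d$, $B$ and $\gamma$.
\end{corollary}

In even dimensions the thresholds are logarithmic branch points. There we prove only finiteness, and we do not know whether \eqref{div} is necessary. We also do not claim that the bound in Theorem~\ref{count} is optimal.

\subsection{Plan of the paper}

Theorem~\ref{zeros} is proved in Section~\ref{prop}. Theorems~\ref{main}(a) and~\ref{count} follow in Section~\ref{appl}. Section~\ref{sharp} contains the construction for Theorem~\ref{main}(b). The proofs of two lemmas on the free Green function are postponed to Section~\ref{green}. The letters $C,c$ denote positive constants that may change from line to line.

\section{Propagation of smallness from a corner}\label{prop}

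\subsection{Small values near the vertex}

The next proposition asks for no analytic continuation around the vertex. This will matter in even dimensions.

\begin{prop}\label{small}
Let $p$ be a weight with $p(1)\le1/10$. Let $f$ be continuous on $Q_1$ and analytic inside, $|f|\le1$, and $|f|\ge e^{-A}$ at some point of $\bD(\frac{1+i}3,\frac16)$, where $A\ge1$. Let $1\le R_0<R_1$, and suppose that for every $R\in[R_0,R_1]$:
\begin{enumerate}
\item[(i)] $|f|\le e^{-p(R)}$ on $[0,\eps(R)]$;
\item[(ii)] there is a function $g_R$, analytic and bounded by $1$ in
$$
\Omega_R=\{k:|k|<1,\ |\Im k|<\min(\Re k,\eps(R))\},
$$
such that $|f-g_R|\le e^{-p(R)}$ on $\Omega_R\cap Q$.
\end{enumerate}
Then $\int_{R_0}^{R_1}p(r)r^{-5/3}\,dr\le CA^{1/3}$ with an absolute constant $C$.
\end{prop}

\begin{proof}
Put $v=-\log|f|$ and $J(t)=\int_0^tv(x)x\,dx$. The map $k\mapsto k^2$ takes $Q_1$ to the upper half-disc, whose Poisson kernel is at least $c\,\Im z/|z-x|^2$ for $|z|,|x|\le1/2$. Since $v$ is nonnegative and superharmonic, we get $J(1/10)\le CA$ and, for $t\le1/10$,
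\begin{equation}\label{poisson}
v(k)\ge c\,t^{-3}J(t)\,\Im k,\qquad 2t\le\Re k\le5t,\quad 0<\Im k\le t.
\end{equation}
For $R>0$ let $t(R)$ be the largest $t\in[0,1/10]$ with $J(t)\ge Rt^3/2$. Set
$$
s(R)=R^{1/3}t(R),\qquad\lambda(R)=R^{-2/3}p(R).
$$
Then $s(R)\le CA^{1/3}$. We claim that, for a large absolute constant $C_1$,
\begin{equation}\label{step}
s(R/64)\ge s(R)+c\lambda(R)\quad\text{if }R\in[R_0,R_1],\ R\ge C_1A,\ p(R)\ge C_1.
\end{equation}

Write $t=t(R)$ and $\eps=\eps(R)$. By (i), $J(\eps)\ge R\eps^3/2$. Hence $\eps\le t$, that is, $\lambda(R)\le s(R)$. Also $t\le1/50$, because $R\ge C_1A$. By \eqref{poisson} and (ii), $|g_R|\le2e^{-cp(R)}$ on the segment $[2t,5t]+i\eps/2$. For $x\in[3t,4t]$ this segment contains a chord of the disc $\bD(x,\eps)\subset\Omega_R$. The two constants theorem gives $|g_R(x)|\le2e^{-cp(R)}$, and so $v(x)\ge cp(R)$. Thus, with a small absolute $c_1>0$,
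$$
J(4t)\ge\tfrac12Rt^3+c_1p(R)t^2=:\tfrac12(R/64)\,t_1^3 .
$$
Here $4t\le t_1\le5t\le1/10$, so $t(R/64)\ge t_1$. This means that
$$
s(R/64)^3\ge s(R)^3+2c_1\lambda(R)s(R)^2,
$$
and \eqref{step} follows because $\lambda(R)\le s(R)$.

We have $\int_{R/64}^Rp(r)r^{-5/3}\,dr\le C\lambda(R)$. Summing \eqref{step} over $R=64^{-j}R_1$ bounds by $CA^{1/3}$ the part of the integral where $r\ge C_1A$ and $p(r)\ge C_1$. The part where $r\le C_1A$ is at most $CA^{1/3}$, since $p(r)\le r$. The part where $p(r)\le C_1$ is at most $C$.
\end{proof}

\subsection{Proof of Theorem \ref{zeros}}

With $y=2^{j/2}$, every weight satisfies $p(2^jr)\ge yp(r)$ and $\eps(2^{j+1}r)\ge\eps(r)/(2y)$. Since $ye^{-y/4}$ is bounded, it follows that
\begin{equation}\label{sum}
\sum_{j\ge0}\frac{e^{-p(2^jr)/2}}{\eps(2^{j+1}r)^m}\le C^{m+1}\frac{e^{-p(r)/4}}{\eps(r)^m},\qquad p(r)\ge\max(m,1).
\end{equation}

Multiplying $p$ by a small constant enlarges $\mathfrak Q_p$, so we may assume $p(1)\le1/10$. Write $f=f_r+\sum_{j\ge0}(f_{2^{j+1}r}-f_{2^jr})$. By Cauchy's estimates and \eqref{sum}, $f$ is smooth on $Q_1$ and
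$$
\sup_{Q_1}|f^{(m)}|/m!\le(C/\eps(r))^m,\qquad 1\le m\le p(r).
$$
If the constant in \eqref{R} is large, then $p(R)>1$. Define $R_0\in(1,R)$ by $p(R_0)=1$.

Let $k_0\in Q_{1/30}$, and suppose that $f$ has at least $p(R)$ zeros in $Q\cap\bD(k_0,\delta\eps(R))$, where $\delta$ is a small absolute constant. For $r\in[R_0,R]$, apply the Hermite--Genocchi formula for divided differences on the convex set $Q_1$, with $m=\lfloor p(r)\rfloor$ of these zeros (compare \cite{So}). It gives
$$
|f(k)|\le(2\delta\eps(r))^m(C/\eps(r))^m\le e^{-p(r)},\qquad k\in Q\cap\bD(k_0,\delta\eps(r)).
$$
Hence Proposition~\ref{small} applies on $[R_0,R]$ to $f(k_0+k/2)$, with the weight $\delta p$ and $g_r(k)=f_r(k_0+k/2)$. Since $\int_1^{R_0}p(r)r^{-5/3}\,dr\le3/2$, its conclusion contradicts \eqref{R} if the constant there is large.

So each such disc contains fewer than $p(R)$ zeros. As $C\eps(R)^{-2}$ of them cover $Q_{1/30}$, the theorem follows. \qed

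\section{Application to lattice Schr\"odinger operators}\label{appl}

Let $G(x;E)=((H_0-E)^{-1}\delta_0)(x)$. Put $\omega(z)=z^{d/2-1}$ for odd $d$, and $\omega(z)=z^{d/2-1}\log z$ for even $d$. The form of the branching in the next lemma is known \cite{IJ}; what we need is its dependence on $x$.

\begin{lemma}\label{G}
Let $d\ge2$ and $E_0\in\bR$. There are $\rho>0$ and functions $G_0(x,z)$, $G_1(x,z)$, analytic in $|z|<\rho$, such that
\begin{equation}\label{G1}
|G_0(x,z)|+|G_1(x,z)|\le C\jb x^2e^{C|x||z|^{1/2}}
\end{equation}
and, for $|z|<\rho$, $\Im z>0$,
\begin{gather}
G(x;E_0+z)=G_0(x,z)+\omega(z)G_1(x,z),\notag\\
|G(x;E_0+z)|\le C\jb x^2(1+|\omega(z)|).\label{G2}
\end{gather}
Moreover, $G_1(x,0)=\beta\sum\epsilon_1^{x_1}\cdots\epsilon_d^{x_d}$, where $\beta\ne0$ and the sum is over all $\epsilon\in\{\pm1\}^d$ with $\sum\epsilon_j=E_0$.
\end{lemma}

It follows that, for small $k$,
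\begin{equation}\label{G3}
|G(x;E_0+k^2)|\le CM(k)\jb x^2e^{C|x|\dist(k,Q)},
\end{equation}
where $G$ is continued analytically from the interior of $Q$. For odd $d$, $M=1$ and $\arg k$ is arbitrary. For even $d$, $M(k)=1+|\log k|$ and $|\arg k|\le\pi/2$. Indeed, \eqref{G2} covers $k\in Q$, and \eqref{G1} covers $\dist(k,Q)\ge|k|/10$. For the remaining $k$, let $k'$ be the nearest point of $Q$, and apply the two constants theorem in the half-disc $\bD(k',|k'|/2)\setminus Q$.

\subsection{Determinants}

Let $|V(x)|\le De^{-p(|x|)}$ and define $A$ by \eqref{A}. The function
$$
\Delta(E)=\det\bigl(I+V(H_0-E)^{-1}\bigr)
$$
is analytic off $[-d,d]$, and $\Delta(\infty)=1$. Its zeros are the eigenvalues, with their algebraic multiplicities \cite{GK}. It is the limit of the determinants $\Delta_R$ associated with $V_R=V1_{\{|x|\le R\}}$.

For any function $\mathcal G$ on $\bZ^d$, let $\Delta_R[\mathcal G]$ be the finite determinant of the matrix $\delta_{xy}+V(x)\mathcal G(x-y)$, $|x|,|y|\le R$.

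\begin{lemma}\label{det}
If $|\mathcal G(x)|\le M\jb x^2e^{\eps(R)|x|/8}$ with $M\ge1$, then for $r\le R$
$$
|\Delta_R[\mathcal G]|\le e^{CMA},\qquad|\Delta_R[\mathcal G]-\Delta_r[\mathcal G]|\le e^{CMA-p(r)/2},
$$
where $C=C(d,p)$.
\end{lemma}

\begin{proof}
Replace $V$ by $V_r+t(V_R-V_r)$ with $|t|\le e^{p(r)/2}$. This potential is bounded by $De^{-p(|x|)/2}$. Conjugate the matrix by $e^{p(|x|)/4}$, and note that $\eps(R)|x|\le p(|x|)$ for $|x|\le R$. The row with index $x$ then has $\ell^1$ norm at most $1+CMDe^{-p(|x|)/10}$. By Hadamard's inequality the determinant is at most $e^{CMA}$ in modulus. The second bound follows from Schwarz's lemma in $t$.
\end{proof}

\subsection{Odd dimensions. Proof of Theorem \ref{count}}

By \eqref{G2}, compactness and complex conjugation, $|G(x;E)|\le C\jb x^2$ for all $E\notin[-d,d]$. Hence $|\Delta|\le e^{CA}$. Since $\Delta(\infty)=1$, the two constants theorem shows that each fixed disc in the upper half-plane contains a point where $|\Delta|\ge e^{-CA}$.

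Fix $E_0\in[-d,d]$ and a small $\rho_0>0$. By \eqref{G3} and Lemma~\ref{det}, the functions $e^{-CA}\Delta_R(E_0+\rho_0^2k^2)$ define an element of $\mathfrak Q_{cp}$. By Theorem~\ref{zeros}, there are at most $CR^2/p(R)$ eigenvalues with $\Im E\ge0$ in $\bD(E_0,(\rho_0/30)^2)$. Passing to $\overline V$ gives the same for $\Im E\le0$.

Finitely many such discs cover $[-d,d]$. By Jensen's formula, at most $CA$ eigenvalues lie outside them. Finally, $p(r)\le p(1)r$ and \eqref{R} give $A\le CR\le CR^2/p(R)$. This proves Theorem~\ref{count}, and with it Theorem~\ref{main}(a) for odd $d$. \qed

\subsection{Even dimensions. Proof of Theorem \ref{main}(a)}

Constants may now depend on $V$. Fix $E_0\in[-d,d]$. It suffices to show that $\Delta(E_0+k^2)\ne0$ for small $k\in Q\setminus\{0\}$.

We treat $s=\log k$ as an independent variable and write
$$
F_R(k,s)=\Delta_R\bigl[G_0(\cdot,k^2)+2sk^{d-2}G_1(\cdot,k^2)\bigr]=\sum_{j\ge0}P_{R,j}(s)k^j .
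$$
In the matrix, the coefficient of $s$ has rank at most $2^d$ at $k=0$. Hence $P_{R,j}$ is a polynomial of degree at most $j+2^d$. By \eqref{G1}, Lemma~\ref{det} applies for $|k|\le c\eps(R)$ with $M=C(1+|s|)$. By Cauchy's estimates and \eqref{sum}, $P_{R,j}$ converges to a polynomial $P_j$ as $R\to\infty$, and
$$
|P_j(s)-P_{R,j}(s)|\le e^{C(1+|s|)-p(R)/4}(C/\eps(R))^j,\qquad p(R)\ge\max(j,1).
$$
For small $k\in Q$, \eqref{G2} and Lemma~\ref{det} give $|\Delta-\Delta_R|\le|k|^{-C}e^{-p(R)/2}$. We add these errors to the Taylor remainder of $F_R$. For some integer $q$ and some $c_1>0$ we obtain
\begin{equation}\label{asym}
\Bigl|\Delta(E_0+k^2)-\sum_{j<m}P_j(\log k)k^j\Bigr|\le\frac C{|k|^q}\Bigl(e^{-p(R)/4}+\Bigl(\frac{|k|}{c_1\eps(R)}\Bigr)^m\Bigr),
\end{equation}
whenever $k\in Q$, $0<|k|\le c_1\eps(R)$ and $1\le m\le p(R)$.

For fixed $m$, choose $R$ with $p(R)=4m\log(1/|k|)$. Since $\eps(R)\ge p(1)^2/p(R)$, the right side of \eqref{asym} is $O(|k|^{m-q-1})$. If some $P_j$ is nonzero, then the first nonzero term dominates as $k\to0$, and we are done.

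Suppose that all $P_j$ vanish. Taking $m=\lfloor p(R)\rfloor$ in \eqref{asym}, we get
$$
|k^q\Delta(E_0+k^2)|\le Ce^{-p(R)/4},\qquad k\in Q,\ |k|\le c_1\eps(R)/e .
$$
Thus $f(k)=ck^{q+1}\Delta(E_0+\rho_0^2k^2)$ satisfies condition (i) of Proposition~\ref{small}, with the weight $cp$, for all large $R$. If $q$ is large, then by \eqref{G3} and Lemma~\ref{det} it is continuous and bounded by $1$, and (ii) holds with $g_R=ck^{q+1}\Delta_R(E_0+\rho_0^2k^2)$. Since $f\not\equiv0$, letting $R_1\to\infty$ contradicts \eqref{div}. \qed

\section{Sharpness of the decay condition}\label{sharp}

In this section $d=2\nu+3$ with an integer $\nu\ge0$, and
$$
E=d-2+z,\qquad z=k^2/2 .
$$
We look for a solution of $(H_0+V-E)u=\Theta(k)\delta_0$, $u(0)=1$, such that $\Theta$ has infinitely many zeros inside $Q$. First we find a finitely supported potential for which $\Theta$ vanishes to high order at $0$. Then we add a small tail along a coordinate axis. The linearized problem for the tail is solved by duality, and the nonlinear problem by iteration.

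Let $\cR$ be the ring of analytic germs $a(k^2)+k^{d-2}b(k^2)$ at $k=0$. By Lemma~\ref{G}, $G(x):=G(x;E)$ belongs to $\cR$. We need its behaviour along the first axis. Write $x=(n,y)$ with $y=(y_2,\dots,y_d)$, and note that $G$ is even in $n$. Put
$$
P(t)=\sum_{j=0}^\nu c_jt^j,\qquad c_j=\binom\nu j(2\nu-j)!\,(-2i)^j .
$$

\begin{lemma}\label{axis}
Let $w_1=n$, $w_2=in$, $\chi_1=(-1)^n$, $\chi_2=\sum_{j\ge2}(-1)^{y_j}$. There are $\beta_1,\beta_2\ne0$ and $\rho>0$ such that, for $n\ge0$, $|k|\le\rho$ and $y$ in a fixed finite set,
$$
G(n,y)=\jb n^{2-d}\sum_{s=1}^2\sum_{j=0}^\nu c_j(\beta_s\chi_s+r_{s,j})(kw_s)^je^{ikw_s},
$$
where the $r_{s,j}$ are analytic in $k$ and $|r_{s,j}|\le C(\jb n^{-1}+|k|+n|k|^3)e^{Cn|k|^3}$.
\end{lemma}

\subsection{A finitely supported potential}

Call a function \emph{outgoing} if it equals $G*f$ with $f$ finitely supported; then $f=(H_0-E)(G*f)$. Finitely supported functions are outgoing.

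For a while we allow potentials $U$ with finite support $S$ to take the value $\infty$. At such a site, the equation $(H_0+U-E)u=\varphi$ is replaced by $u=0$. For outgoing $u$ and finitely supported $\varphi$, this equation is a square linear system for $f$. We call $U$ \emph{regular} if the system is nonsingular at $k=0$. A regular $U$ has the symmetric Green function
\begin{equation}\label{g}
g(x,x')=G(x-x')-\sum_{a,b\in S}G(x-a)\tau_{ab}G(b-x'),\qquad\tau=(U^{-1}+G|_{S\times S})^{-1},
\end{equation}
with $\tau_{ab}\in\cR$. Regularity is an open condition, and $g$ depends analytically on any finite number of values of $U$ in the Riemann sphere.

By Lemma~\ref{G}, the coefficient of $k^{d-2}$ in $G(x)$ is $\beta'\sum_j(-1)^{x_j}$ with $\beta'\ne0$. Hence that of $g(x,x')$ is $\beta'\sum_j\psi_j(x)\psi_j(x')$, where
$$
\psi_j(x)=(-1)^{x_j}-\sum_{a,b\in S}G(x-a)\tau_{ab}(-1)^{b_j}\Big|_{k=0}.
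$$
At a site $a$ with $U(a)\ne\infty$, the resolvent identity gives, for $k=0$,
\begin{equation}\label{der}
\frac{\partial g(x,x')}{\partial U(a)}=-g(x,a)g(a,x'),\qquad\frac{\partial\psi_j(x)}{\partial U(a)}=-g(x,a)\psi_j(a).
\end{equation}

\begin{prop}\label{seed}
For every $m$ there is a finitely supported $V_0:\bZ^d\to\bC$ which becomes regular when its value at $0$ is replaced by $\infty$, and for which the outgoing solution $u=G*f$ of
$$
(H_0+V_0-E)u=\Theta\delta_0,\qquad u(0)=1,
$$
has the following properties:
\begin{enumerate}
\item[(a)] $\Theta=O(k^m)$;
\item[(b)] $F_j:=\sum_a(-1)^{a_j}f(a)|_{k=0}\ne0$ for $j=1,\dots,d$;
\item[(c)] every element of $\cR$ is, up to $O(k^m)$, a linear combination of the germs $u(x)^2$, $x\in\bZ^d$.
\end{enumerate}
\end{prop}

We first solve this problem with energy-dependent potentials at two sites. We then imitate them by one-dimensional wires, using the following fact about transfer matrices.

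\begin{lemma}\label{wire}
Let $T(v)=\left(\begin{smallmatrix}2(z-v)&-1\\1&0\end{smallmatrix}\right)$. For every $m$ there is $N$ such that the map $(v_1,\dots,v_N)\mapsto T(v_1)\cdots T(v_N)$ takes each value in $SL_2(\bC[z]/(z^m))$ at some point of $\bC^N$ where it is a submersion.
\end{lemma}

\begin{proof}
This is a standard argument from the theory of algebraic groups. Let $T_0=T(0)$, let $\mathcal U_0$ be the group of constant upper unitriangular matrices, and let $\mathcal U_j=T_0^j\mathcal U_0T_0^{-j}$. The image of the map is $\mathcal U_0\cdots\mathcal U_{N-1}T_0^N$. The Zariski closures of $\mathcal U_0\cdots\mathcal U_{N-1}$ are irreducible and increase, so they stabilize at a set $Z$. We have $\mathcal U_0T_0ZT_0^{-1}\subset Z$. Comparing dimensions gives $T_0ZT_0^{-1}=Z$, and therefore $\mathcal U_jZ=Z$ for all $j\in\bZ$.

In the standard basis $\mathsf e,\mathsf f,\mathsf h$ of $\mathfrak{sl}_2$, the Lie algebras of $\mathcal U_0,\mathcal U_{-1},\mathcal U_1$ are spanned by $\mathsf e$, $\mathsf f$ and $\mathsf f+2z\mathsf h-4z^2\mathsf e$. They generate $z\mathsf e$, and hence all of $\mathfrak{sl}_2(\bC[z]/(z^m))$. The group is connected, so it equals $Z$. Thus for large $N$ the image contains a dense Zariski open set of regular values. Every element of the group is a product of two elements of this set, so it remains to double $N$.
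\end{proof}

\begin{proof}[Proof of Proposition \ref{seed}]
In the first two steps $k=0$.

\emph{Step 1. One obstacle.} Take $N$ from Lemma~\ref{wire}, and let $O$ be the box $[-N-1,-1]\times[-1,1]^{d-1}$. Put $U=\infty$ on $O$, $U=-i$ at the sites adjacent to $O$, and $U=0$ elsewhere. If $u=G*f$ solves the homogeneous equation, then
$$
0\le\Im\sum\overline f\,(G*f)=-\sum_{S\setminus O}|u|^2 .
$$
So $u=0$ on $S$, and then $f=0$. Thus $U$ is regular.

We call a quantity \emph{generically nonzero} if it does not vanish identically under small changes of $U$ at finitely many sites outside $O$. By analyticity, this property is preserved under products. We claim that $g(x,x')$ is generically nonzero for all $x,x'\notin O$. By \eqref{der}, and since $g(\cdot,x)\not\equiv0$, this relation between $x$ and $x'$ is an equivalence relation. The kernel $g$ is block diagonal with respect to its classes. Let $\varphi$ be the restriction of $(H_0+U-E)\delta_x$ to the complement of $O$. Then $g\varphi=\delta_x$. The part of $\varphi$ outside the class of $x$ is therefore annihilated by $g$, and so it is zero. Hence neighbouring sites are equivalent. The claim follows, as the complement of $O$ is connected.

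By Lemma~\ref{axis}, $\psi_j(a)-(-1)^{a_j}\to0$ as $a\to\infty$ at bounded distance from the axis. So there are $d$ sites $a$ at which the vectors $\psi(a)=(\psi_j(a))_j$ are linearly independent. By \eqref{der}, the Jacobian of $\psi(0)$ with respect to these values $U(a)$ is generically nonzero. After a small change of $U$, the numbers
$$
g(0,0),\qquad\alpha_j=\psi_j(0),\qquad\Sigma=\alpha_2^2+\dots+\alpha_d^2,\qquad\alpha_1^2+\Sigma
$$
are therefore all nonzero.

\emph{Step 2. Two obstacles.} Let $b=(n,0)$ with $n$ odd and large, and let $U_1=U+U(\cdot-b)$. By Lemma~\ref{axis}, the two copies decouple as $n\to\infty$. So $U_1$ is regular, and the restriction of its Green function to $\{0,b\}$ tends to a nonzero scalar matrix. Let $M$ be the inverse of this restriction. For $U_1$ we have $\psi(0)\to\alpha$ and $\psi(b)\to(-\alpha_1,\alpha_2,\dots,\alpha_d)$. Put
$$
F_j(t)=(\psi_j(0),\psi_j(b))\,M\binom1t,\qquad\Pi(t)=\sum_jF_j(t)^2 .
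$$
Then $\Pi$ tends to a nonzero multiple of $\alpha_1^2(1-t)^2+\Sigma(1+t)^2$, which has two simple roots different from $0,\pm1$. Fix $n$ so large that $\Pi$ has a simple root $t_0\ne0$ with all $F_j(t_0)\ne0$. The claim of Step~1 also applies to $U_1$, so after another small change we have $M_{0b}\ne0$.

\emph{Step 3. Energy-dependent potentials.} Now let $M=M(k)$; its entries lie in $\cR$. If $u$ is outgoing and $(H_0+U_1-E)u$ is supported on $\{0,b\}$, then the latter function equals $M(u(0),u(b))^T$. If we add the potentials $s_0$ at $0$ and $s$ at $b$, the solution with $u(0)=1$ therefore has
$$
u(b)=t(s,k):=-\frac{M_{0b}}{s+M_{bb}},\qquad\Theta=s_0+\Phi(s,k),\qquad\Phi:=M_{00}-\frac{M_{0b}^2}{s+M_{bb}} .
$$
Choose $s_*$ with $t(s_*,0)=t_0$. Near $(s_*,0)$ write $\Phi=\Phi_0(s,z)+k^{d-2}\Phi_1(s,z)$. The formula for the coefficient of $k^{d-2}$ in $g$ gives $\Phi_1(s,0)=-\beta'\Pi(t(s,0))$, which has a simple zero at $s_*$. Hence there is an analytic function $s_b(z)$ with $s_b(0)=s_*$ and $\Phi_1(s_b(z),z)=0$. With $s=s_b(z)$ and $s_0(z)=-\Phi_0(s_b(z),z)$ we get $\Theta\equiv0$. Since $\partial_s\Phi=t^2$, the coefficient of $k^{d-2}$ in $t^2$ is nonzero. Thus
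\begin{equation}\label{span}
\cR=\{a_0(z)+a_1(z)t^2:\ a_0,a_1\text{ analytic at }0\}.
\end{equation}

\emph{Step 4. Wires.} At the sites $(-j,0)$, $1\le j\le N$, replace $\infty$ by $d-2+v_j$. This wire touches the exterior of $O$ only at the origin. Let $\mathbf T=T(v_1)\cdots T(v_N)$. If $\mathbf T_{11}(0)\ne0$, a solution on the wire is determined by $u(0)$, and eliminating it adds the potential $\mathbf T_{21}/(2\mathbf T_{11})$ at the origin. By Lemma~\ref{wire}, we can make this potential equal to $s_0(z)$ modulo $z^m$, with surjective differential. We realize $s_b$ in the same way inside $O+b$.

The new potential is regular after the value at $0$ is replaced by $\infty$, because $s_*+M_{bb}(0)\ne0$. It satisfies (a). Changing $u$ on the wires does not affect $F_j$, since $(-1)^{x_j}$ solves the free equation at $k=0$. So $F_j=F_j(t_0)$, and (b) holds. By \eqref{span}, the map from the values on the wires to the class of $\Theta$ in $\cR$ modulo $O(k^m)$ is a submersion.

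By the implicit function theorem, we can now replace the remaining infinite values by large finite ones and adjust the wires so that (a) still holds. Regularity, (b) and the submersion property persist. Finally $\partial\Theta/\partial V_0(x)=u(x)^2$, see \eqref{series} below, which gives (c).
\end{proof}

\subsection{Test functions}

Denote the weight in Theorem~\ref{main}(b) by $p_0$. Choose positive $b_j\to\infty$ with $\sum b_jp_0(2^{j+1})2^{-2j/3}<\infty$, and put
$$
p(r)=\sum_{j\ge0}b_jp_0(2^{j+1})\min\{(2^{-j}r)^{1/2},(2^{-j}r)^{3/4}\}.
$$
This is a concave weight, $p/p_0\to\infty$, and
\begin{equation}\label{conv}
\int_1^\infty\frac{p(r)}{r^{5/3}}\,dr<\infty,\qquad rp'(r)\le\tfrac34p(r)\le Cr^{2/3},
\end{equation}
where $p'$ is the right derivative. In particular,
\begin{equation}\label{subadd}
p(a+b)\le p(a)+\tfrac34p(b),\qquad 0\le b\le a.
\end{equation}

Let $\sigma(w)=\Re w+\Im w$ and $\sigma_-=\max(-\sigma,0)$. For an entire function $\phi$ of exponential type put
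$$
\|\phi\|=\sup_{w\in\partial Q}|\phi(w)|e^{-p(|w|)} .
$$
For $r>0$ the function $h_r(w)=p(r)+p'(r)(\sigma(w)-r)$ is harmonic, and $h_r\ge p\circ\sigma$ where $\sigma\ge0$. The Phragm\'en--Lindel\"of principle gives $|\phi|\le\|\phi\|e^{h_r}$ in $Q$. Hence
\begin{equation}\label{PL}
|\phi(w)|\le\|\phi\|e^{p(\sigma(w))},\qquad w\in Q.
\end{equation}

The convergence of the integral enters in the next lemma. For polynomials this is the classical argument from Bernstein's weighted approximation problem \cite[Chapter VI]{Koo}, applied in a sector of opening $3\pi/2$.

\begin{lemma}\label{test}
There are points $\kappa_j=(1+i)\lambda_j$, with $\frac12>\lambda_1>\lambda_2>\dots\to0$, and a constant $C$ such that
\begin{equation}\label{global}
|\phi(w)|\le\|\phi\|\exp\bigl(C\jb w^{2/3}+\sigma_-(w)\bigr),\qquad w\in\bC,
\end{equation}
for every $\phi$ in the span of the polynomials and the functions $w^le^{i\kappa_jw}$, $0\le l<d$, $j\ge1$.
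\end{lemma}

\begin{proof}
Let $\cE_0$ be the space of entire functions with $\log^+|\phi(w)|=o(|w|^{2/3})$. Let $\cE_n$ consist of the entire $\phi$ with $\prod_{j\le n}(\partial-i\kappa_j)^d\phi\in\cE_0$. These spaces are translation invariant, and their elements have exponential type.

Let $\phi\in\cE_0$ and $\|\phi\|\le1$. The power $w^{2/3}$ maps $\bC\setminus Q$ onto a half-plane. There $\log|\phi|$ is at most the Poisson integral of $p(|t|^{3/2})$, which converges by \eqref{conv}. Together with \eqref{PL}, this gives
\begin{equation}\label{base}
\log|\phi(w)|\le\tilde p(|w|),
\end{equation}
with a fixed increasing function $\tilde p(r)=o(r^{2/3})$. So \eqref{global} holds on $\cE_0$ with some constant $C_0$. We take $C_0$ so large that $p(2r)\le C_0r^{2/3}$.

Suppose that \eqref{global} holds on $\cE_n$ with a constant $C_n\ge C_0$. It suffices to show that it holds on $\cE_{n+1}$ with $C_n+2^{-n}$ if $\kappa=\kappa_{n+1}$ is small enough. Below, $C'$ does not depend on $\kappa$ or $\phi$.

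Let $\phi\in\cE_{n+1}$, $\|\phi\|\le1$, and $\psi=(\partial-i\kappa)^d\phi\in\cE_n$. By \eqref{PL} and Cauchy's estimates, $\|\psi(\cdot+1+i)\|\le C'$, so the induction hypothesis bounds $\psi$. Recover $\phi$ from $\psi$ by applying Taylor's formula to $e^{-i\kappa w}\phi$ along the segment from $(1+i)\max(1,\sigma(w)/2)$ to $w$. The initial data are bounded by \eqref{PL} and Cauchy's estimates. For $w'$ on the segment we have
$$
|w'|\le|w|+2,\qquad|e^{i\kappa(w-w')}|\,e^{\sigma_-(w')}\le e^{2+\sigma_-(w)} .
$$
It follows that
$$
|\phi(w)|\le C'\jb w^d\exp\bigl(C_n\jb w^{2/3}+\sigma_-(w)\bigr).
$$
This proves the required bound outside a fixed disc.

Suppose that it fails inside this disc along a sequence $\kappa\to0$. By Montel's theorem there is a limit function $\phi$ with $\|\phi\|\le1$ which violates \eqref{global} with the constant $C_n$. The functions $\prod_{j\le n}(\partial-i\kappa_j)^d\psi(\cdot+1+i)$ lie in $\cE_0$ and have bounded norms. By \eqref{base} their limit lies in $\cE_0$. Since $\cE_0$ is closed under integration, $\phi\in\cE_n$, a contradiction.
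\end{proof}

Let $L$ be a large parameter; from now on constants do not depend on it. Let $\mathcal L$ be the span of the functionals $a\mapsto a^{(l)}(0)$, $l\ge0$, and $a\mapsto a(\kappa_j/L)$, $j\ge1$, acting on functions of $k$. For $\Lambda\in\mathcal L$ put
$$
\phi(w)=\Lambda(e^{iLkw}),\qquad\|\Lambda\|=\max_{0\le j\le2\nu}\|(1+w)^j\phi^{(j)}(w)\| .
$$
Let $Y$ be the dual of this normed space. Functions of $k$ define elements of $Y$, with the following bound.

\begin{lemma}\label{tool}
There is $K\ge1$ such that the following holds for large $L$. If $w\in Q$, $0\le j\le2\nu$, and $a$ is analytic in $|k|\le K/L$ with $|a(k)|\le\exp(L\sigma(w)|k|^3)$, then
$$
\|a(k)(kw)^je^{ikw}\|_Y\le Ce^{p(\sigma(w)/L)} .
$$
\end{lemma}

\begin{proof}
Let $\|\Lambda\|=1$, $\zeta=w/L$ and $r=\sigma(\zeta)$. Suppose first that $r\ge1$. The subharmonic function $\log|(1+\cdot)^j\phi^{(j)}|-h_r$ is nonpositive in $Q$. By Lemma~\ref{test} it is at most $Cr^{2/3}$ in $\bD(\zeta,r/2)$. Apply the two constants theorem in half-discs of radius $r/4$ based on $\partial Q$. It shows that this function is at most $Cr^{-1/3}\dist(\cdot,Q)$ in $\bD(\zeta,r/20)$. Since $p'(r)\le Cr^{-1/3}$, we obtain
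$$
|\phi^{(j)}(\zeta+h)|\le C\jb\zeta^{-j}e^{p(r)+Ct|h|}
$$
for $|h|\le r/20$, with $t=r^{-1/3}$. With $t=1$ the same bound holds for all $r$ and $h$: in the remaining cases $\jb\zeta\le C\jb h$, and we apply Lemma~\ref{test} to $\phi^{(j)}$.

Put $t_l=\min\{1,\max(r^{-1/3},l/r)\}$, with $t_l=1$ if $r=0$. Cauchy's estimate on the circle $|h|=l/(20t_l)$ gives, for some $C_1\ge1$,
\begin{equation}\label{bern}
|\phi^{(j+l)}(\zeta)|\le C\jb\zeta^{-j}e^{p(r)}(C_1t_l)^l,\qquad l\ge0 .
\end{equation}
Let $K=4C_1$ and $L\ge2K^3$. Since $rt_l^3\le1+l$, we have $|a|\le e^{(1+l)/2}$ on the circle $|k|=Kt_l/L$. So the Taylor coefficients of $a$ satisfy $|a_l|\le e^{(1+l)/2}(L/(Kt_l))^l$. Therefore
$$
|\Lambda(a(k)(kw)^je^{ikw})|\le\sum_l|a_l|L^{-l}|\zeta|^j|\phi^{(j+l)}(\zeta)|\le Ce^{p(r)}\sum_le^{l/2}4^{-l}.\qedhere
$$
\end{proof}

Since $\Lambda((kw)^je^{2ikw})=(2i)^{-j}\zeta^j\phi^{(j)}(\zeta)$ with $\zeta=2w/L$, we have
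\begin{equation}\label{psi}
\Lambda\bigl(P(kw)^2e^{2ikw}\bigr)=\psi(2w/L),\qquad\psi:=q(\zeta\partial_\zeta)\phi,
\end{equation}
for a polynomial $q$ of degree exactly $2\nu$ which depends only on $d$. Fix an integer $m_1\ge1$ larger than the real parts of its roots. Let $\mathcal L_1$ consist of those $\Lambda\in\mathcal L$ which annihilate $1,k,\dots,k^{m_1-1}$.

\begin{lemma}\label{euler}
For $\Lambda\in\mathcal L_1$ we have $\|\Lambda\|\le C\|\psi\|$.
\end{lemma}

\begin{proof}
Both $\phi$ and $\psi$ vanish to order $m_1$ at $0$. By Lemma~\ref{test} and Schwarz's lemma, $|\psi(\zeta)|\le C\|\psi\|\,|\zeta|^{m_1}\jb\zeta^{-m_1}e^{p(|\zeta|)}$ on $\partial Q$. The function $\jb r^{-m_1}e^{p(r)}$ is eventually increasing, so $\|\psi(t\,\cdot)\|\le Ct^{m_1}\|\psi\|$ for $0<t\le1$.

For $j\le2\nu$, expand $l(l-1)\cdots(l-j+1)/q(l)$ in partial fractions. Comparing Taylor coefficients, we get
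$$
\zeta^j\phi^{(j)}(\zeta)=\gamma_j\psi(\zeta)+\int_0^1\psi(t\zeta)\theta_j(t)\,dt,
$$
where $\gamma_j\in\bC$ and $\theta_j$ is a combination of functions $t^{-\alpha-1}\log^st$ with $q(\alpha)=0$. Thus $\|\zeta^j\phi^{(j)}\|\le C\|\psi\|$. For $|\zeta|\le1$, the derivatives $\phi^{(j)}$ are bounded by $C\|\phi\|$, by Lemma~\ref{test}.
\end{proof}

\subsection{The perturbation series}

Apply Proposition~\ref{seed} with $m=2m_1+3d+1$. Let $g$ now be the Green function of $V_0$ with the value at $0$ replaced by $\infty$. Pairing with $u$ for $\Im E>0$ shows that
\begin{equation}\label{gu}
(H_0+V_0-E)g(\cdot,x)=\delta_x-u(x)\delta_0 .
\end{equation}
So adding a potential $W$ formally changes $u$ to $u_W=\sum_{j\ge0}(-gW)^ju$, and $\Theta$ to
\begin{equation}\label{series}
\Theta_W=\Theta+\sum_xW(x)u(x)u_W(x)=\Theta+\sum_{j\ge1}(-1)^{j-1}\sum_{x_1,\dots,x_j}I(x_1,\dots,x_j)\prod_{l=1}^jW(x_l),
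\end{equation}
where $I(x_1,\dots,x_j)=u(x_1)g(x_1,x_2)\cdots g(x_{j-1},x_j)u(x_j)$.

Fix a tube $\mathcal T=\bZ\times B$ with finite $B\supset\{0,1\}^{d-1}$. We take it so wide that it contains the support of $V_0$ and enough sites for Proposition~\ref{seed}(c). Let $X$ be the space of potentials on $\mathcal T$ with the norm
$$
\|W\|_X=\sum_x|W(x)|\mu(x),\qquad\mu(n,y)=\jb n^{4-2d}e^{p(2|n|/L)} .
$$

\begin{lemma}\label{multi}
For $x_l=(n_l,y^l)\in\mathcal T$ and large $L$,
$$
\|I(x_1,\dots,x_j)\|_Y\le C(CL^{3d})^{j-1}\mu(x_1)\cdots\mu(x_j).
$$
\end{lemma}

\begin{proof}
Insert $u=G*f$ and \eqref{g}. We get at most $C^j$ products of at most $2j$ factors $G$, with analytic coefficients bounded by $C^j$. Each factor links some $x_l$ to $x_{l\pm1}$ or to a point of a fixed finite set, and each $x_l$ is an endpoint of exactly two links.

Expand every factor by Lemma~\ref{axis}. A link of length $h$ along the axis contributes terms $a(k)\jb h^{2-d}(kw')^se^{ikw'}$, where $w'\in\{h,ih\}$, $s\le\nu$ and $|a|\le Ce^{Ch|k|^3}$. In a given product let $w$ be the sum of all the $w'$. Then
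$$
w\in Q,\qquad\sigma(w)=\sum h\le2\sum_l|n_l|+Cj .
$$
Let $|n_*|$ be the largest of the $|n_l|$. For the two links at $x_*$ we write $(kw')^s$ as $(kw)^s$ times a constant of modulus at most $1$. For these links we also use $\jb{n_*-n}^{-1}\le\jb n/\jb{n_*}$. For the other links we use $\jb h^{2-d}|kw'|^s\le1$. Lemma~\ref{tool} and \eqref{subadd} now give
$$
\|I\|_Y\le C^j\mu(x_*)\prod_{l\ne*}\jb{n_l}^{d-2}e^{\frac34p(2|n_l|/L)} .
$$
It remains to note that $\jb n^{3d}e^{-p(2|n|/L)/4}\le CL^{3d}$.
\end{proof}

Let $Y_0$ be the closed subspace of $Y$ which annihilates the derivatives at $0$ of odd order less than $d-2$. All terms of \eqref{series} lie in $Y_0$. By Lemma~\ref{multi}, the series converges in $Y_0$ on the ball $\|W\|_X\le r$ if $r\le cL^{-3d}$. We write
$$
\Theta_W=\Theta+\mathcal SW+\mathcal N(W),\qquad\mathcal SW=\sum_xW(x)u(x)^2 .
$$
On that ball,
\begin{equation}\label{lip}
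\|\mathcal N(W)-\mathcal N(W')\|_Y\le CL^{3d}r\,\|W-W'\|_X .
\end{equation}

\subsection{The linearized problem}

\begin{lemma}\label{onto}
For large $L$ and every $\xi\in Y_0$ there is $W\in X$ with $\mathcal SW=\xi$ and $\|W\|_X\le CL^{m_1}\|\xi\|_Y$.
\end{lemma}

\begin{proof}
For $\Lambda\in\mathcal L_1$ put $[\Lambda]=\sup_{x\in\mathcal T}|\Lambda(u(x)^2)|/\mu(x)$. We first show that
\begin{equation}\label{apriori}
\|\Lambda\|\le C[\Lambda].
\end{equation}
Let $n\ge\sqrt L$, $y\in\{0,1\}^{d-1}$ and $|k|\le K/L$. By Lemma~\ref{axis}, $\jb n^{d-2}u(n,y)$ equals
$$
Z(n,y)=\beta_1F_1(-1)^nP(kn)e^{ikn}+\beta_2\sum_{j\ge2}(-1)^{y_j}F_j\,P(ikn)e^{-kn},
$$
up to a bounded number of terms $a(k)(kw_s)^je^{ikw_s}$ with $j\le\nu$ and $|a|\le CL^{-1/2}e^{Ln|k|^3}$. By Lemma~\ref{tool},
$$
|\Lambda(Z(n,y)^2)|\le\bigl([\Lambda]+CL^{-1/2}\|\Lambda\|\bigr)e^{p(2n/L)} .
$$
The average of $(-1)^{y_2+y_3}Z^2$ over $y$ is $2\beta_2^2F_2F_3P(ikn)^2e^{-2kn}$. The average of $Z^2$ is $\beta_1^2F_1^2P(kn)^2e^{2ikn}$ plus a multiple of the same function. Since $F_1F_2F_3\ne0$, we control the two waves separately. In the notation of \eqref{psi},
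$$
|\psi(2n/L)|+|\psi(2in/L)|\le C\bigl([\Lambda]+L^{-1/2}\|\Lambda\|\bigr)e^{p(2n/L)} .
$$
Every point of $\partial Q$ is within $4L^{-1/2}$ of one of these sample points on the same ray. By \eqref{bern}, $\|\psi'\|\le C\|\Lambda\|$. Hence $\|\psi\|\le C[\Lambda]+CL^{-1/2}\|\Lambda\|$, and Lemma~\ref{euler} gives \eqref{apriori} for large $L$.

For fixed $\Lambda$, the numbers $\Lambda(u(x)^2)$ grow at most polynomially, by \eqref{G1}. So $\Lambda(u(x)^2)/\mu(x)$ is an element of $c_0(\mathcal T)$. By \eqref{apriori} and the Hahn--Banach theorem, there is $W_1$ with $\|W_1\|_X\le C\|\xi\|_Y$ such that $\xi-\mathcal SW_1$ annihilates $\mathcal L_1$. This difference is therefore a polynomial of degree less than $m_1$, and it lies in $\cR$. The functional $a\mapsto a^{(l)}(0)$ has norm $O(L^l)$, so the coefficients of the polynomial are $O(L^{m_1}\|\xi\|_Y)$.

By Proposition~\ref{seed}(c), the polynomial equals $\mathcal SW_2+O(k^m)$, where $W_2$ is supported on a fixed finite set and $\|W_2\|_X\le CL^{m_1}\|\xi\|_Y$. Lemma~\ref{tool} with $w=0$ and $j=0$ gives
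$$
\|\xi-\mathcal S(W_1+W_2)\|_Y\le CL^{m_1-m}\|\xi\|_Y\le\tfrac12\|\xi\|_Y .
$$
We repeat the construction with the remainder and sum the resulting series.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}

By Proposition~\ref{seed}(a) and Lemma~\ref{tool}, $\|\Theta\|_Y\le CL^{-m}$. We use Graves' iteration \cite{Gr}. Let $W_0=0$, and choose $W_{l+1}-W_l$ by Lemma~\ref{onto} so that $\mathcal S(W_{l+1}-W_l)=-\Theta_{W_l}$. Then $\Theta_{W_{l+1}}=\mathcal N(W_{l+1})-\mathcal N(W_l)$. As long as the iterates stay in a ball of radius $r=CL^{m_1-m}$, \eqref{lip} gives
$$
\|\Theta_{W_{l+1}}\|_Y\le CL^{3d+2m_1-m}\|\Theta_{W_l}\|_Y=CL^{-1}\|\Theta_{W_l}\|_Y .
$$
Fix a large $L$. By induction the iterates do stay in such a ball, and they converge to $W\in X$ with $\Theta_W=0$ in $Y$.

Let $k=\kappa_j/L$. By Lemma~\ref{axis}, $u$ and $g$ are bounded on $\mathcal T$, uniformly in $j$ and $L$. Moreover, $\|W\|_{\ell^1}\le CL^{2d}\|W\|_X$ is small. So the series for $u_W$ converges in $\ell^\infty(\mathcal T)$. Since $\Im E>0$, the formula $u_W=u-gWu_W$ extends it to an element of $\ell^2(\bZ^d)$ with $u_W(0)=1$. Evaluation at $k$ belongs to $\mathcal L$, so by \eqref{gu}
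$$
(H_0+V_0+W-E)u_W=\Theta_W(k)\delta_0=0 .
$$
Thus $E=d-2+i\lambda_j^2/L^2$ is an eigenvalue for every $j$.

Finally, $|W(x)|\le1/\mu(x)\le\jb x^{2d}e^{-p(|x|)/L}$ for large $x\in\mathcal T$. As $p/p_0\to\infty$, the potential $V=V_0+W$ is $O(e^{-p_0(|x|)})$. \qed

\section{The free Green function near thresholds}\label{green}

\subsection{Proof of Lemma \ref{G}}

In terms of the Chebyshev polynomials $T_n$,
$$
G(x;E)=\frac1{\pi^d}\int_{[-1,1]^d}\frac1{s_1+\dots+s_d-E}\prod_{j=1}^d\frac{T_{|x_j|}(s_j)\,ds_j}{\sqrt{1-s_j^2}} .
$$
Let $0<\delta\le1/4$. Within distance $2\delta$ of $[-1,1]$ we have $|T_n|\le e^{Cn\sqrt\delta}$. Write $\mathsf M=C\delta^{-1}e^{C|x|\sqrt\delta}$. For $E=E_0+z$ with $\Im z>0$, deform each segment into the broken line through $-1$, $-1-i\delta$, $1-i\delta$, $1$. The part of the integral where $\Im\sum s_j\le-\delta$ is analytic and bounded by $\mathsf M$ for $\Im z\ge-\delta/2$.

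The rest consists of the simplices $s=\epsilon-ir\tau$, where $\epsilon\in\{\pm1\}^d$, $0\le r<\delta$, $\tau_j\ge0$ and $\sum\tau_j=1$. After integration in $\tau$, each contributes
$$
\int_0^\delta\frac{r^{d/2-1}b_\epsilon(x,r)}{\sum\epsilon_j-E_0-ir-z}\,dr .
$$
Here $b_\epsilon$ is analytic and bounded by $\delta\mathsf M$ in $|r|\le2\delta$. Also $b_\epsilon(x,0)$ is $\epsilon_1^{x_1}\cdots\epsilon_d^{x_d}$ times a nonzero constant which depends only on $\sum\epsilon_j$.

Fix a small $\rho\le1/8$. The terms with $\sum\epsilon_j\ne E_0$ are analytic and bounded by $\mathsf M$ in $|z|<\rho$. In the other terms the denominator is $-i(r-iz)$. Replacing $b_\epsilon(x,r)$ by $b_\epsilon(x,iz)$ changes them by a function analytic and bounded by $\mathsf M$ in $|z|\le\delta/2$. The integral $\int_0^\delta r^{d/2-1}(r-iz)^{-1}dr$ is a fixed nonzero multiple of $\omega(z)$, plus a function analytic and bounded by $C/\delta$ in that disc.

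This gives the decomposition, with $|G_0|+|G_1|\le\mathsf M$ for $|z|<\rho$, $|z|\le\delta/2$, and the formula for $G_1(x,0)$. The decomposition does not depend on $\delta$, because $\omega$ is not meromorphic at $0$. The choice $\delta=\max(2|z|,\jb x^{-2}/4)$ gives \eqref{G1}. For \eqref{G2} take $\delta=\jb x^{-2}/4$. If $|z|\le\delta/2$, use the decomposition. Otherwise use $|ir+z|\ge|z|>\delta/2$ in the integrals above. \qed

\subsection{Proof of Lemma \ref{axis}}

We may assume $n\ge1$. Let $G^\perp$ be the Green function in the even dimension $d-1=2\nu+2$. For small $k$ inside $Q$,
$$
G(n,y)=\frac1{2\pi}\int_{\bR/2\pi\bZ}e^{in\xi}\,G^\perp(y;E-\cos\xi)\,d\xi .
$$
In a thin strip $0\le\Im\xi\le2\delta$, the argument $E-\cos\xi$ stays near $[d-3,d-1]$. By Lemma~\ref{G}, the integrand continues analytically except where this argument equals $d-1$ or $d-3$. This happens at
$$
\xi=\pi+\eta_1,\quad\eta_1=2\arcsin(k/2),\qquad\text{and}\qquad\xi=\eta_2=2\arcsin(ik/2).
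$$
Near the $s$-th point the singular part of $G^\perp$ is $\zeta^\nu\log\zeta\;G_1^\perp(y,\zeta)$, where $\zeta$ is the deviation of $E-\cos\xi$ from the threshold. The value $G_1^\perp(y,0)$ is a nonzero constant for $s=1$, and a nonzero multiple of $\chi_2$ for $s=2$.

Fix $\delta$, and let $\rho$ be much smaller. Move the contour to $\Im\xi=2\delta$. From each branch point draw a cut which goes up by $\delta$ and then straight to $\pi+2i\delta$ or $2i\delta$, respectively. Everything except the two vertical segments contributes a function which is analytic in $|k|\le\rho$ and is $O(e^{-\delta n/2})$. It can be included in $r_{1,0}$.

On the $s$-th vertical segment, at height $t$ above the branch point,
$$
\zeta=\pm\tfrac12t(t-2i\eta_s)\bigl(1+O(t+|k|)\bigr),
$$
and $\log\zeta$ jumps by $\pm2\pi i$. So this segment contributes
$$
e^{in\eta_s}\int_0^\delta e^{-nt}t^\nu(t-2i\eta_s)^\nu\bigl(\beta_s\chi_s+O(t+|k|)\bigr)\,dt,
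$$
with $\beta_s\ne0$ and an error analytic in $|k|\le\rho$. By the binomial theorem this equals
$$
n^{2-d}e^{in\eta_s}\sum_{j=0}^\nu c_j(n\eta_s)^j\bigl(\beta_s\chi_s+O(n^{-1}+|k|)\bigr).
$$
Since $n\eta_s=kw_s(1+O(k^2))$, the lemma follows for $k$ inside $Q_\rho$, and for all $|k|\le\rho$ by analytic continuation. \qed

\end{document}
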